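# A short proof of the Lee–Nakayama theorems on ℚ-Gorenstein morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Nakayama proved that the base changes which make a family ℚ-Gorenstein are represented by a monomorphism. Their proof rests on Murre's representability criterion and Mumford's flattening theorem. We construct étale charts of the representing scheme directly, by one induction on fibre dimension, and quote no theorem on flattening. The proof removes their bound on the Gorenstein index. We also give short proofs of their four criteria for a morphism to be ℚ-Gorenstein.

## 1. Introduction

All schemes are locally Noetherian, and "flat" means flat over the base. For a $T$-scheme $W$, a subscript $W$ denotes base change, and a subscript $w\in W$ denotes the fibre.

Let $f:Y\to T$ be flat and locally of finite type. We use the definitions in the introduction of [LN].

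- A coherent sheaf is *relatively $S_2$* at $y$ if it is flat at $y$ and its restriction to the fibre is $S_2$ at $y$.
- If the fibres are $S_2$ and Gorenstein in codimension one, $\omega^{[m]}_{Y/T}$ is the double dual of the $m$-th power of the relative canonical sheaf.
- A fibre is *ℚ-Gorenstein* if it is $S_2$, is Gorenstein in codimension one, and locally has $\omega^{[r]}$ invertible for some $r>0$.
- The morphism $f$ is *ℚ-Gorenstein* if its fibres are, and $\omega^{[m]}_{Y/T}$ is relatively $S_2$ for all $m\in\mathbb Z$.

"ℚ-Gorenstein at $y$" means on a neighbourhood of $y$. The main theorem is the existence of the ℚ-Gorenstein refinement.

**Theorem A.** *Suppose that all fibres of $f$ are ℚ-Gorenstein, and that $f$ is ℚ-Gorenstein outside a closed subset $\Sigma\subset Y$ proper over $T$. Then there is a surjective monomorphism $S\to T$ of finite type such that*
$$W\to T\text{ factors through }S\iff f_W\text{ is ℚ-Gorenstein}.$$
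*If $f$ is projective locally on $T$ (so that one may take $\Sigma=Y$), then $S\to T$ is a local immersion.*

Monomorphisms are separated, so this contains [LN, Theorem 7.32]. That theorem also assumes that the indices of the fibres are bounded, and in the non-projective case it gives only "locally of finite type".

The other principal results of [LN] are its Theorems 7.25, 7.29, 7.30 and 7.18. Call $f$ *virtually ℚ-Gorenstein* at $y\in Y_t$ if $Y_t$ is ℚ-Gorenstein at $y$ and, near $y$, there is a reflexive sheaf $\mathcal M$ with $\mathcal M_t\simeq\omega_{Y_t}$ whose reflexive powers $\mathcal M^{[m]}$ are all relatively $S_2$ at $y$.

**Theorem B.** *In (1), (3) and (4), let $Y_t$ be ℚ-Gorenstein at $y$.*

1. *The sheaf $\omega^{[m]}_{Y/T}$ is relatively $S_2$ (resp. invertible) at $y$ if and only if $\omega^{[m]}_{Y_A/A}$ is, for every Artinian quotient $A$ of $\mathcal O_{T,t}$. The morphism $f$ is ℚ-Gorenstein at $y$ if and only if every $f_A$ is.*
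2. *If $T$ is reduced, $f$ is ℚ-Gorenstein if and only if its base change to every discrete valuation ring is.*
3. *If $Y_t$ is Gorenstein in codimension two and every $\omega^{[m]}_{Y_t}$ is $S_3$, then $f$ is ℚ-Gorenstein at $y$.*
4. *Let $f$ be virtually ℚ-Gorenstein at $y$. Suppose that (a) $Y_t$ is $S_3$, or (b) $\omega^{[r]}_{Y/T}$ is invertible at $y$ for some $r>0$ invertible in $k(t)$. Then $f$ is ℚ-Gorenstein at $y$.*

### Earlier proofs

Lee and Nakayama reduce the problem, locally on $Y$, to the flatness of a cokernel. We keep this idea and reprove it in Lemma 3. For Theorem A they then use Murre's criterion [Mur]. They take six of its eight axioms from Murre's treatment of flattening and verify the other two. The projective case uses Mumford's theorem [Mum, Lecture 8]. For Theorem B they use the valuative criterion of flatness and a study of relative dualizing complexes.

Kollár [K, Corollary 25] proves a stronger statement in the projective case by constructing moduli spaces of husks. His appendix with Lieblich discusses proper morphisms. Abramovich and Hassett [AH] treat such families through moduli of stacks.

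The other routes to non-projective flattening that we know also need substantial theory. Raynaud and Gruson [RG, Part I, §4] use dévissage by smooth schemes with geometrically integral fibres, together with projectivity and purity. Olsson and Starr [OS, §3] start from the representability of Quot. McQuillan's recent treatment [McQ] takes representability from Murre.

### What is new

The contribution is a direct proof of Theorem A, in §§3–5.

The inductive step in §3 takes the coefficients of the relations among a generic basis, and then passes to a cokernel. This comes from the construction of Hironaka's local flattener for analytic germs by Adamus, Bierstone and Milman [ABM], and is a form of the dévissage of [RG].

We run this step along a section of a smooth morphism. The coefficient ideal then has its universal property at *every* point of its zero locus, by a three-line argument. So the induction produces étale charts of $S$ at once. No formal solution has to be algebraized, and no geometrically integral fibres, projectivity theorem or auxiliary moduli space are needed.

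The same induction gives Theorem B(2). Parts (3) and (4) become short lifting arguments over Artinian rings. We do not treat the variants [LN, Theorems 7.34 and 7.35].

## 2. Standard facts

**(F1)** Let $(A,\mathfrak m,k)\to B$ be a local homomorphism of Noetherian local rings, and let $M,N$ be finite $B$-modules [Mat, 22.3, 22.5].

- $M$ is $A$-flat if and only if $\operatorname{Tor}_1^A(M,k)=0$, if and only if every $M/\mathfrak m^\nu M$ is $A/\mathfrak m^\nu$-flat.
- If $N$ is $A$-flat and $M\to N$ is injective modulo $\mathfrak m$, then it is injective with $A$-flat cokernel.

By Nakayama's lemma, it follows that a flat coherent sheaf whose fibre is invertible at a point is invertible there.

**(F2)** For a morphism locally of finite type, the flat locus of a coherent sheaf is open [Mat, 24.3]. Flatness is preserved by base change and can be checked étale-locally.

**(F3)** (Zariski's Main Theorem, [St, 02LK].) Let $Y\to Q$ be locally of finite type, and let $y$ be isolated in its fibre over $q$. There is an affine étale neighbourhood $(P,p)\to(Q,q)$ with $k(p)=k(q)$ such that $(y,p)$ has an open neighbourhood in $Y\times_QP$ which is finite over $P$.

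**(F4)** (Étale descent.) Let $X\to T$ be locally of finite type, with both projections $X\times_TX\to X$ étale. Then it factors as an étale surjection $X\to S$ onto a scheme, followed by a monomorphism $S\to T$ locally of finite type.

Indeed, the quotient by this étale equivalence relation is an algebraic space [St, 02WW]. Its map to $T$ is a monomorphism locally of finite type, hence separated and locally quasi-finite. So the quotient is a scheme [St, 03XX].

**(F5)** Let $j:U\to Y$ be an open immersion and $F$ a coherent sheaf on $Y$. If $F$ has depth $\ge2$ at all points outside $U$, then $F=j_*(F|_U)$. If these depths are $\geq3$ and $Y$ is affine, then $H^1(U,F)=0$ [LC, Theorem 3.8].

**(F6)** For a flat morphism locally of finite type, the loci where the fibres are $S_2$, Cohen–Macaulay or Gorenstein are open and commute with base change. On the Cohen–Macaulay locus the relative canonical sheaf is flat, commutes with base change, and is invertible exactly on the Gorenstein locus. See [EGA, IV, §§6.7, 12.1] and [C, Theorems 3.5.1, 3.6.1]. On a Cohen–Macaulay fibre, $R\mathcal Hom(\omega,\omega)=\mathcal O$.

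## 3. Making a sheaf flat at one point

Let $Y\to T$ be any morphism locally of finite type, let $G$ be coherent on $Y$, and let $t\in T$. A *move* for $G$ is a base change of $(T,t)$ to one of the following:

- **(M1)** an étale neighbourhood of $t$ with the same residue field;
- **(M2)** a closed subscheme $Z\ni t$ such that $Z\times_TW$ is an open subscheme of $W$ whenever $G_W$ is flat.

Moves do not change the fibre $Y_t$. If $X\to T$ results from finitely many moves, it is locally of finite type, and
$$X\times_TW\to W\ \text{ is étale whenever }G_W\text{ is flat}.\tag{1}$$

**Lemma 1.** *If $y$ is a closed point of $Y_t$, then finitely many moves make $G$ flat at $y$.*

*Proof.* If $y\notin\operatorname{Supp}G$ there is nothing to do. Otherwise we use induction on the dimension $n$ of the stalk $(G_t)_y$.

We may replace $(Y,G,y)$ by another such triple $(Y',G',y')$ over $(T,t)$, provided that after every base change:

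- if $G$ is flat everywhere, so is $G'$;
- if $G'$ is flat at $y'$, then $G$ is flat at $y$.

The first condition makes every move for $G'$ a move for $G$. The second is needed only for base changes that leave the fibre over $t$ unchanged. For example, we may shrink $Y$ around $y$.

*Step 1: pass to a smooth scheme.* We may assume that $T$ is affine and that $Y$ is the support of $G$. After shrinking $Y$, choose functions $z_1,\dots,z_n$ which restrict to a system of parameters of $\mathcal O_{Y_t,y}$. The map $z:Y\to\mathbb A^n_T$ sends $y$ to the origin over $t$, and $y$ is isolated in its fibre.

By (F3) there are an affine étale neighbourhood $(P,p)$ of this origin, with $k(p)=k(t)$, and an étale neighbourhood $Y'$ of $y$ which is finite over $P$. Let $N$ be the direct image of $G|_{Y'}$ on $P$. Finite direct image commutes with base change, so we may replace $(Y,G,y)$ by $(P,N,p)$.

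*Step 2: choose a generic basis.* The ring $\mathcal O_{P_t,p}$ is a regular local domain of dimension $n$. Let $\eta$ be its generic point. Choose
$$\alpha:\mathcal O_P^{\,e}\to N$$
inducing a basis of $N\otimes k(\eta)$. Then $\alpha_t$ is injective at $p$. By Nakayama's lemma, $C=\operatorname{coker}\alpha$ is killed by a function $g$ with $g(\eta)\ne0$. In particular, $(C_t)_p$ is zero or has dimension less than $n$.

By (F1), $g$ is a nonzerodivisor at $p$ and $\mathcal O_P/(g)$ is flat at $p$. Shrink the affine scheme $P$ so that both hold everywhere. Then $g$ remains a nonzerodivisor after every base change.

The subscheme $\{z=0\}\subset P$ is étale over $T$ and contains $p$. Make the move (M1) to it. Now $P=\operatorname{Spec}B\to T=\operatorname{Spec}A$ has a section $\sigma$ with $\sigma(t)=p$ and $z\circ\sigma=0$. Since the $z_i$ are étale coordinates, completion along $\sigma$ gives a Taylor expansion
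$$B\to A[[z_1,\dots,z_n]],$$
compatible with base change.

*Step 3: find the equations.* Let $\mathfrak a\subset B$ be generated by the coordinates of all elements of $K=\ker\alpha\subset B^e$. Let $I\subset A$ be generated by the Taylor coefficients of all elements of $\mathfrak a$. For any $T$-scheme $W$ and any points $q\in P_W$ and $w\in W$, we claim:
$$\alpha_W\text{ is injective at }q\iff\mathfrak a\,\mathcal O_{P_W,q}=0,\tag{2}$$
$$\alpha_W\text{ is injective at }\sigma(w)\iff I\,\mathcal O_{W,w}=0.\tag{3}$$

In (2), the forward implication is clear. Conversely, $K\to B^e\to N\to0$ is exact once $g$ is inverted, and stays exact after base change. So if $\mathfrak a$ vanishes in $\mathcal O_{P_W,q}$, the stalk of $\alpha_W$ at $q$ becomes injective on inverting $g$. Since $g$ is a nonzerodivisor, it was already injective.

Statement (3) follows from (2), because $\mathcal O_{P_W,\sigma(w)}\to\mathcal O_{W,w}[[z]]$ is injective by Krull's intersection theorem.

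Put $Z=V(I)$. It contains $t$, by (3) for $\operatorname{Spec}k(t)$. We check that it satisfies (M2).

Suppose that $N_W$ is flat and that $w\in W$ lies over $Z$. By (3) for $\operatorname{Spec}k(w)$, the map $\alpha_w$ is injective at $\sigma(w)$. By (F1), so is $\alpha_W$. By (3) again, $I\mathcal O_{W,w}=0$. Thus $Z\times_TW$ is an open subscheme of $W$.

*Step 4: lower the dimension.* Make the move to $Z$. By (3) and (2), the image of $\mathfrak a$ now vanishes at $p$. Shrink $P$ so that it vanishes everywhere. By (2),
$$0\to\mathcal O_{P_W}^{\,e}\to N_W\to C_W\to0$$
is then exact for every $W$, and in particular on every fibre.

If $N_W$ is flat, then $C_W$ is flat by (F1). If $C_W$ is flat at a point, so is the extension $N_W$. We may therefore replace $N$ by $C$, and induction finishes the proof. ∎

## 4. The representing scheme

Let $Y\to T$ be locally of finite type. Suppose that, for each $T$-scheme $W$, certain points of $Y_W$ are called *good*. A *test sheaf* on an open set $V\subset Y$ is a coherent sheaf $G$ such that, for every $W$, the good points of $V_W$ are exactly those where $G_W$ is flat. Call $W$ *good* if all points of $Y_W$ are good.

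**Proposition 2.** *Suppose that $Y$ is covered by open sets with test sheaves, and that all points of $Y$ outside a closed subset $\Sigma$ proper over $T$ are good. Then there is a surjective monomorphism $S\to T$ of finite type through which exactly the good $T$-schemes factor.*

*If $Y$ is projective over an affine $T$ and has a global test sheaf, then $S\to T$ is a local immersion.*

*Proof.* By (F2), the good points form an open set. Goodness of $W$ is preserved by base change and is étale-local. Spectra of fields are good.

*Construction.* Fix $t\in T$. For each closed point $y\in\Sigma_t$, apply Lemma 1 to a test sheaf near $y$. We get a pointed $T$-scheme over which an open neighbourhood of $y$ in $Y_t$ becomes good. Finitely many of these neighbourhoods cover the Noetherian space $\Sigma_t$. Let $(X^t,x)$ be the product over $T$ of the corresponding pointed schemes, the empty product being $(T,t)$.

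All points of $Y_{X^t}$ over $x$ are good. The bad points form a closed subset of $\Sigma_{X^t}$, so their image in $X^t$ is closed and misses $x$. Delete this image. Then $X^t$ is good.

The scheme $X=\coprod_tX^t$ is good, and $X\to T$ is surjective and locally of finite type. By (1), $X\times_TW\to W$ is an étale cover for every good $W$. Taking $W=X$, we may apply (F4) to obtain $X\to S\to T$.

A morphism $W\to T$ factors through $S$ exactly when it lifts to $X$ étale-locally. If it does, $W$ is good because $X$ is. If $W$ is good, the cover $X\times_TW\to W$ provides the lift.

*Finite type.* We may assume that $T$ is Noetherian. We show by Noetherian induction that each closed $Z\subset T$ has quasi-compact preimage in $S$. We may take $Z$ integral. Its generic point lifts to $S$, and the lift extends to a dense open set $Z^\circ\subset Z$. Since $S\to T$ is injective, the preimage of $Z^\circ$ is the image of this extension, so it is quasi-compact. Induction handles $Z\setminus Z^\circ$.

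*The projective case.* Let $T=\operatorname{Spec}A$ and $Y\subset\mathbb P^l_A$. Write the test sheaf as $G=\widetilde M$, with $M$ a finitely generated graded module. The scheme $S$ is Noetherian and $G_S$ is flat, so Serre's theorems show that $M_d\otimes\mathcal O_S$ is locally free for $d\gg0$ [H, proof of III.9.9]. Truncate $M$ so that this holds for all $d$.

Fix $s\in S$ over $t$, and put $h(d)=\dim_{k(t)}M_d\otimes k(t)$. Let $Z\subset T$ be defined by the sum of Fitting ideals
$$\sum_d\operatorname{Fit}_{h(d)-1}(M_d).$$
On the connected component $S^\circ$ of $s$, each $M_d$ has constant rank $h(d)$. So $S^\circ\to T$ factors through $Z$.

On the other hand, each $M_d\otimes\mathcal O_{Z,t}$ is free, since the entries of a minimal presentation matrix generate the Fitting ideal that we have killed. So $G_Z$ is flat at all points over $t$. By properness, some open neighbourhood $Z^\circ$ of $t$ in $Z$ is good, and therefore maps to $S$.

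Let $S'\subset S^\circ$ be the preimage of $Z^\circ$. The composite $S'\to Z^\circ\to S$ is the open inclusion, so $S'\to Z^\circ$ is an immersion. Hence so is $S'\to T$. ∎

## 5. Proof of Theorem A

In this section $f:Y\to T$ is flat and locally of finite type, with fibres that are $S_2$ and Gorenstein in codimension one. These assumptions survive base change. Let $j:U\to Y$ be the relative Gorenstein locus, and let $L=\omega_{U/T}$. By (F6), $L$ is a line bundle that commutes with base change.

At a point $y\notin U$, flatness gives $\operatorname{depth}\mathcal O_{Y,y}\ge\operatorname{depth}\mathcal O_{Y_{f(y)},y}\ge2$. So $\mathcal O_Y=j_*\mathcal O_U$ by (F5). By adjunction, every $\mathcal O_Y$-module $N$ satisfies
$$N^\vee=j_*(N^\vee|_U).\tag{4}$$
In particular, $\omega^{[m]}_{Y/T}=j_*L^m$. The same holds after any base change.

**Lemma 3.** *Let $Y$ be affine, or projective over an affine $T$. Let $E$ be a line bundle on $U$, and put $H(W)=j_{W*}E_W$. Then $H(W)$ is coherent, and there is a coherent sheaf $G$ on $Y$ such that, for every $W$ and every $y\in Y_W$ over $w\in W$, the following are equivalent:*

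- *(a) $G_W$ is flat at $y$;*
- *(b) the restriction map $H(W)\to H(w)$ is surjective at $y$;*
- *(c) $H(W)$ is relatively $S_2$ at $y$.*

*When they hold, $H(W)\otimes k(w)\to H(w)$ is an isomorphism at $y$.*

*Proof.* Extend $E^\vee$ to a coherent sheaf $N$ on $Y$, and choose a presentation $F_1\to F_0\to N\to0$ by vector bundles. Put $G=\operatorname{coker}(F_0^\vee\to F_1^\vee)$. Presentations survive base change, and $(N_W)^\vee=H(W)$ by (4). So for every $W$ there is an exact sequence
$$0\to H(W)\to(F_0^\vee)_W\to(F_1^\vee)_W\to G_W\to0.$$
Thus $H(W)$ is coherent. The middle terms are flat, so comparison with the sequence for $w$ gives
$$\operatorname{Tor}_1^{\mathcal O_{W,w}}(G_{W,y},k(w))\simeq\operatorname{coker}\bigl(H(W)\to H(w)\bigr)_y.$$
By (F1), (a) and (b) are equivalent.

If (a) holds, then $H(W)$ is flat at $y$, and the sequence stays exact on the fibre at $y$. This gives the last assertion. It also gives (c), since the kernel $H(w)$ of a map of vector bundles on an $S_2$ scheme is $S_2$.

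If (c) holds, then $H(W)\otimes k(w)$ is $S_2$ at $y$, has full support, and restricts to $E_w$ on $U_w$. Applying (F5) on $\operatorname{Spec}\mathcal O_{Y_w,y}$ gives (b). ∎

Write $G_m$ for the sheaf that Lemma 3 attaches to $E=L^m$.

**Lemma 4.** *Let $\omega^{[r]}_{Y_t}$ be invertible at $y$, where $r>0$. Then $f$ is ℚ-Gorenstein at $y$ if and only if $\omega^{[m]}_{Y/T}$ is relatively $S_2$ at $y$ for $1\le m\le r$.*

*Proof.* Assume the latter. By Lemma 3 and (F2), on a neighbourhood of $y$ these $r$ sheaves are relatively $S_2$ and commute with restriction to fibres. By (F1), $\omega^{[r]}_{Y/T}$ is invertible near $y$, so the fibres are ℚ-Gorenstein there. The projection formula gives $\omega^{[m+r]}_{Y/T}=\omega^{[m]}_{Y/T}\otimes\omega^{[r]}_{Y/T}$ near $y$, which handles all $m$. The converse is the definition. ∎

**Proof of Theorem A.** Call a point of $Y_W$ good if $f_W$ is ℚ-Gorenstein there. Let $V\subset Y$ be an open set which lies over an affine open subset of $T$, and is either affine or projective over that subset.

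Choose $r>0$ such that $\omega^{[r]}$ is invertible on every fibre of $V$. The same $r$ works for every $V_W$, because $j_*$ commutes with field extensions. By Lemmas 3 and 4,
$$G_1\oplus\dots\oplus G_r$$
is a test sheaf on $V$. Proposition 2 now gives the theorem.

The existence of $r$ is assumed in [LN], but it is automatic. By Noetherian induction, it suffices to find $r$ over a dense open subset of an integral affine base $T$. Choose $r$ that works on the quasi-compact generic fibre of $V$. Since $j_*$ commutes with localization, $\omega^{[r]}_{V/T}$ is invertible along that fibre, hence over a dense open subset of $T$. On each fibre over that subset it restricts to a line bundle extending $L^r$. By (F5), this line bundle is the $\omega^{[r]}$ of the fibre. ∎

## 6. Proof of Theorem B

If $Y_t$ is ℚ-Gorenstein at $y$, the assumptions of §5 hold near $y$. The $S_2$ condition is open by (F6), and there is nothing more to check if $y\in U$. If $y\notin U$, the ideal of $Y\setminus U$ contains two elements forming a regular sequence in $\mathcal O_{Y_t,y}$. By (F1) and (F2), near $y$ they form a regular sequence with flat successive quotients. They therefore remain regular on the fibres, so near $y$ the set $Y\setminus U$ has codimension at least two in each fibre.

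**(1)** For the relative $S_2$ condition, apply (F1) to $G_m$ and use Lemma 3. By Lemma 3 and (F1), $\omega^{[m]}_{Y/T}$ is invertible at $y$ exactly when it is relatively $S_2$ at $y$ and $\omega^{[m]}_{Y_t}$ is invertible at $y$. This gives the invertible case. The last assertion follows from Lemma 4.

**(2)** Either condition implies that all fibres are ℚ-Gorenstein; for the second, use the rings $k(t)[x]_{(x)}$. So test sheaves $G$ exist locally, and "only if" follows by base change.

Conversely, suppose that $T$ is reduced and that $G$ becomes flat over every discrete valuation ring. Both properties persist under étale base change. Every specialization in a locally Noetherian scheme is realized by a discrete valuation ring [St, 054F]. So in a move (M2), the closed set $Z$ is stable under generization, hence open. As $T$ is reduced, $Z$ is an open subscheme.

Thus every move is étale. By Lemma 1, $G$ was already flat at each point that is closed in its fibre. Its non-flat locus is closed, and is therefore empty.

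**Reduction for (3) and (4).** Let $A$ be an Artinian quotient of $\mathcal O_{T,t}$, and put $V=\operatorname{Spec}\mathcal O_{Y_A,y}$. From now on $U$ and $L$ denote their pullbacks to $V$, and a subscript $0$ denotes the fibre over $t$. By (1) and Lemmas 3 and 4, it suffices to show that
$$H^0(U,L^m)\to H^0(U_0,L_0^m)\quad\text{is surjective for all }m\ge1.\tag{5}$$
Note that if $F$ is $A$-flat, the kernel of $F\to F_0$ has a finite filtration whose quotients are copies of $F_0$.

**(3)** The sheaf $\omega^{[m]}_{Y_t}$ has depth at least three outside the Gorenstein locus. So $H^1(U_0,L_0^m)=0$ by (F5), and the filtration gives (5).

**(4)** Let $M$ be the pullback of $\mathcal M$ to $V$. It is $A$-flat. By (F1), $\mathcal M$ is invertible at the points of $U$, so the pullback of $\mathcal M^{[m]}$ restricts to $M^m$ on $U$. The fibre of this pullback is $S_2$ with full support, so its module of sections is $H^0(U_0,M_0^m)$ by (F5). These sections lift to the affine scheme $V$. Hence (5) holds with $M$ in place of $L$, and it is enough to prove that $M|_U\simeq L$.

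*Case (a).* Let $C\supset U$ be the relative Cohen–Macaulay locus in $V$, and let $\omega$ be the relative canonical sheaf on $C$. Since $V_0$ is $S_3$, it has depth at least three outside $C_0$. Flatness of $C$ and $M$, the isomorphism $M_0|_{C_0}\simeq\omega_0$, and then (F6) and (F5) give
$$\operatorname{Ext}^1_C(M,\omega_0)=\operatorname{Ext}^1_{C_0}(\omega_0,\omega_0)=H^1(C_0,\mathcal O_{C_0})=0.$$
By the filtration, the map $M|_C\to\omega_0$ lifts to $M|_C\to\omega$. On $U$ this is a map of line bundles which is an isomorphism on the fibre, so it is an isomorphism.

*Case (b).* The bundle $L^r$ is trivial, because it extends to a line bundle on the local scheme $V$. So $M_0^r\simeq L_0^r$ is trivial on $U_0$. A generator lifts by (5) for $M$, so $M^r|_U$ is trivial too.

Put $D=L\otimes(M|_U)^{-1}$. We have shown that $D_0$ and $D^r$ are trivial; choose generators $u$ and $s$ respectively. Units on $U_0$ extend to $V_0$ by (F5) and lift to $V$, so we may rescale $s$ to make $s_0=u^r$.

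Since $r$ is invertible, the $r$-th roots of $s$ in $D$ form an étale $U$-scheme. Its section $u$ over $U_0$ extends over the nilpotent thickening $U$. Thus $D$ is trivial, and $M|_U\simeq L$. ∎
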